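\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\Smal}{\mathcal S}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=3pt,topsep=5pt}
\title[A half-plane and Smale's mean value problem]{From a half-plane to counterexamples\\in Smale's mean value problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
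We give a short proof that Smale's mean value conjecture fails, by a fixed margin, in all large degrees. This is the conclusion of the normal-return criterion of Adamczewski and Colbrook, and we obtain it with no hypothesis. The starting point is the function $t^3/(t-1)$, which has no critical point in the upper half-plane but is not injective there. Runge's theorem and a compactness argument then produce the polynomials. Their critical points are neither counted nor located, and neither Faber polynomials nor Hilbert's lemniscate theorem is needed. A brief further calculation shows that any domain satisfying the normal-return condition can also serve as the starting point.
\end{abstract}
\maketitle

\section{Introduction}

Smale's mean value problem compares the derivative of a polynomial at a point with the slopes of the chords from that point to the critical points. If $\deg p\ge2$ and $p'(a)\ne0$, put
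\[
 \Smal(p,a)=\min_{p'(c)=0}\left|\frac{p(c)-p(a)}{(c-a)p'(a)}\right|.
\]
Smale showed that this number never exceeds $4$, and asked whether $4$ could be replaced by $1$ \cite{Smale}. In 2026 GPT-6 Astra found a counterexample \cite{Adamczewski}, from which Adamczewski and Colbrook extracted a geometric criterion \cite{AC}. The purpose of this paper is to prove their main theorem by simpler means. Section~\ref{sec:previous} describes the existing proofs.

\subsection{The main result}

We prove the following unconditional statement.

\begin{theorem}[Counterexamples in all large degrees]\label{thm:main}
In every sufficiently large degree $n$ there is a polynomial $p_n$ with
\[
 p_n(0)=0,\qquad p_n'(0)=1,\qquad \Smal(p_n,0)>1.016.
\]
\end{theorem}

It contains \cite[Theorem~1.1]{AC}, which we now recall. An \emph{analytic Jordan domain} is the inside of a regular real-analytic simple closed curve. Its outward unit normal is denoted by $\nu$, and the curvature $\kappa$ of its boundary is signed so as to be positive for a disk.

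\begin{theorem}[The normal-return criterion of Adamczewski and Colbrook]\label{thm:normal}
Assume that an analytic Jordan domain $\Omega$, a point $\zeta\in\partial\Omega$ and a number $d>0$ satisfy
\begin{equation}\label{eq:normal}
 a:=\zeta+d\,\nu(\zeta)\in\Omega,\qquad 1+d\,\kappa(\zeta)>0.
\end{equation}
Then, for some $\delta>0$, every sufficiently large degree $n$ admits a polynomial $p_n$ with $p_n(0)=0$, $p_n'(0)=1$ and $\Smal(p_n,0)\ge1+\delta$.
\end{theorem}

Both theorems are proved in Section~\ref{subsec:completion}. The conclusion of Theorem~\ref{thm:normal} does not mention $\Omega$, so Theorem~\ref{thm:main} gives it with $\delta=0.016$ for every domain. To retain its geometric meaning, we also derive it directly from \eqref{eq:normal}.

\subsection{The mechanism}

Write $p=zg$, with $g(0)\ne0$. The inequality $\Smal(p,0)>L/|g(0)|$ says exactly that $(zg)'$ has no zero on the compact set $\{|g|\le L\}$. This condition also makes sense for functions defined on only part of the plane.

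\begin{definition}\label{def:model}
A \emph{model} $(U,G,L)$ consists of a simply connected domain $U\subset\C$ containing $0$, a holomorphic function $G$ on $U$, and a number $L>|G(0)|$, such that
\[
 K=\{z\in U:|G(z)|\le L\}\ \text{ is compact},\qquad (zG)'\ne0\ \text{ on }K.
\]
\end{definition}

Since $0\in K$, every model has $G(0)=(zG)'(0)\ne0$.

Given a model, approximate $G$ by a polynomial $g$. The set $\{|g|\le L\}$ then falls into two compact pieces. One lies near $K$ and contains no zero of $(zg)'$. We know nothing about the other, so we remove it. Runge's theorem provides a polynomial $q$ with $|q|<1$ on the first piece and $|q|>1$ on the second, and the counterexamples are constant multiples of
\[
 z\bigl(g+z^jq^N\bigr),\qquad 1\le j\le\deg q,\quad N\text{ large}.
\]

\subsection{Relation to the earlier constructions}

The plan of building a holomorphic model, approximating it, and adding a high-degree term comes from the original counterexample \cite{Adamczewski}, as described in \cite{AC,JN}. Adding a power directly, and bounding it through the critical-point equation, is the method of \cite{AC} and of Jatar and Ng \cite{JN}. The latter use the perturbation $zq^N$ and also argue with convergent sequences of critical points. They introduced as well the formulation in terms of a univalent map whose product with a Blaschke product has no critical point, and our example is a half-plane variant of such a pair. There are three simplifications here.
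\begin{enumerate}
\item Earlier proofs choose $q$, or a Faber polynomial, to fit the boundary of the domain, and then confine all critical points to a collar of that boundary. We choose $q$ after $g$, and ask only that it separate the two pieces of $\{|g|\le L\}$. The set $\{|q|=1\}$ may be disconnected, and the critical points may lie far from it.
\item Our model is exact. The univalent map is a quadratic polynomial on a half-plane, and the critical points to be avoided are $0$ and $3/2$. No Riemann map, root expansion or univalence criterion is required.
\item For a general domain we replace the Blaschke factor of \cite{AC} by a function with a pole on the boundary. The tangential splitting found in \cite{Adamczewski,AC} is still what makes the model work, but we only evaluate the model at a hypothetical critical point. This avoids the implicit function theorem and Rouch\'e's theorem.
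\end{enumerate}
The argument gives no bound on the degree. It also does not recover the further results of \cite{AC} on the position and distribution of the critical points.

\subsection{Outline}

Section~\ref{sec:half} constructs the explicit model, and Section~\ref{sec:transfer} passes from models to polynomials. These two sections form the whole proof of Theorem~\ref{thm:main}, and hence of Theorem~\ref{thm:normal}. Section~\ref{sec:geometry}, which may be skipped, builds a model on any domain satisfying \eqref{eq:normal}.

Beyond elementary function theory, Sections~\ref{sec:half} and~\ref{sec:transfer} use only Runge's theorem, in its two usual forms \cite[Theorems~13.7 and~13.11]{Rudin}.
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3em]
\item A holomorphic function on a simply connected plane domain is a locally uniform limit of polynomials.
\item If $E\subset\C$ is compact, possibly disconnected, and $\C\setminus E$ is connected, then a function holomorphic near $E$ is a uniform limit on $E$ of polynomials.
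\end{enumerate}
We write $\HH=\{t:\Imm t>0\}$ and $\D=\{w:|w|<1\}$.

\section{Previous work on the mean value problem}\label{sec:previous}

Let $M_n$ be the supremum of $\Smal(p,0)$ over polynomials of degree $n$ with $p'(0)\ne0$, and let $M=\sup_nM_n$.

\subsection{Upper bounds}

Smale deduced $M\le4$ from the Koebe quarter theorem and conjectured that $M_n=1-1/n$ \cite{Smale}. Beardon, Minda and Ng proved $M_n\le4^{(n-2)/(n-1)}$ \cite{BMN}, and Crane proved $M_n<4-2.263/\sqrt n$ for $n\ge8$ \cite{Crane2007}. Crane also showed that $M_n$ is nondecreasing \cite{Crane2006}. A fuller survey is given in \cite[Section~2]{AC}.

\subsection{Counterexamples and the sharp constant}

The original counterexample uses a Blaschke factor in the conformal coordinate of a quartic lemniscate \cite{Adamczewski}. Adamczewski and Colbrook give two versions of the argument. The shorter one \cite[Section~3]{AC} computes the Riemann map of a cubic lemniscate, expands two critical points of the model to second order, and makes two Rouch\'e counts and a collar estimate. It yields the large degrees divisible by three. The general one \cite[Sections~4 and~5]{AC} uses the interior and exterior Riemann maps and remainder estimates for Faber polynomials.

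Jatar and Ng prove $M>1.1018$ \cite{JN}. Their model comes from an explicit quartic and Dieudonn\'e's univalence criterion. Their passage to polynomials combines Runge's theorem with Hilbert's lemniscate theorem, in the form that produces a single analytic Jordan curve, and with a Riemann--Hurwitz count. Crane's monotonicity theorem then supplies all large degrees. Goel applies the same passage to a much more elaborate family of models and obtains the sharp result $M=4$ \cite{Goel}. The constant in Theorem~\ref{thm:main} is therefore weaker than those already known; the contribution of this paper is the proof.

\section{A model from a half-plane}\label{sec:half}

We factor the difference between two values of $t^3/(t-1)$. For $b\ne1$, put
\[
 \varphi(t)=t^2+bt-\frac{b^2}{b-1},\qquad B(t)=\frac{t-b}{t-1}.
\]
Multiplying out gives
\begin{equation}\label{eq:identity}
 \varphi(t)B(t)=\frac{t^3}{t-1}-\frac{b^3}{b-1},
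 \qquad\text{so}\qquad
 (\varphi B)'(t)=\frac{t^2(2t-3)}{(t-1)^2}.
\end{equation}
The factor $\varphi$ will be the variable $z$, and the factor $B$ will be the function $G$. We place $b$ directly above the pole:
\[
 b=1+\frac{i}{3\sqrt2}.
\]

\begin{proposition}[The half-plane model]\label{prop:half}
The map $\varphi$ is injective on $\HH$, and $U=\varphi(\HH)$ contains $0$. The function $G=B\circ\varphi^{-1}$ on $U$ satisfies $|G(0)|^2=209/216$, and $(U,G,L)$ is a model whenever $|G(0)|<L<1$.
\end{proposition}

\begin{proof}
We have $\varphi(s)-\varphi(t)=(s-t)(s+t+b)$, and the last factor has positive imaginary part for $s,t\in\HH$. So $\varphi$ is injective on $\HH$, the domain $U$ is simply connected, and $G$ is holomorphic on $U$. Since $(zG)\circ\varphi=\varphi B$, formula \eqref{eq:identity} shows that $(zG)'$ has no zero in $U$.

For $0<L<1$, the set $\{t\in\C:|t-b|\le L|t-1|\}$ is a closed disk. Its points are nearer to $b$ than to $1$, so it lies in $\HH$. Its image under $\varphi$ is $\{z\in U:|G(z)|\le L\}$, which is therefore compact.

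Finally, $x=-2+i\sqrt2$ satisfies $x^2+x=-3\sqrt2\,i=1/(b-1)$. Hence $\varphi$ vanishes at
\[
 t_0=bx=\frac{-7+2\sqrt2\,i}{3}\in\HH,
 \qquad\text{and}\qquad
 |G(0)|^2=\frac{|t_0-b|^2}{|t_0-1|^2}
 =\frac{\frac{100}9+\frac12}{\frac{100}9+\frac89}=\frac{209}{216}.\qedhere
\]
\end{proof}

\section{The geometry behind the model}\label{sec:geometry}

The function $B$ has the form $1+\varepsilon u$, where $\varepsilon=\Imm b$ and $u(t)=i/(1-t)$ maps $\HH$ conformally onto the left half-plane. The same recipe works on any domain with a returning normal. In this section only, we use the Riemann mapping theorem and the fact that a conformal map of an analytic Jordan domain onto $\D$ extends conformally to a neighborhood of the closure \cite[Chapter~3]{Pommerenke}.

Assume \eqref{eq:normal} and apply the similarity $z\mapsto(z-a)/(\zeta-a)$. Afterwards $0\in\Omega$ and $1\in\partial\Omega$. The outward normal at $1$ is $-1$, and the curvature there is the number $k=d\,\kappa(\zeta)>-1$.

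\begin{proposition}[A model with a boundary pole]\label{prop:normal}
With this normalization, there is a model $(\Omega,G,L)$.
\end{proposition}

\begin{proof}
Let $W:\Omega\to\D$ be a conformal bijection with $W(1)=1$. It carries outward normals to outward normals, so $W'(1)<0$. Write
\[
 u(z)=\frac{W'(1)}2\cdot\frac{1+W(z)}{1-W(z)}=\frac1{1-z}+h(z).
\]
The principal parts at $1$ agree, so $h$ is holomorphic near $\ol\Omega$. Also $\Ree u<0$ in $\Omega$ and $\Ree u=0$ on $\partial\Omega\setminus\{1\}$. In terms of arclength $s$, the boundary near $1$ is $z=1-is+ks^2/2+O(s^3)$, and along it $1/(1-z)=-i/s-k/2+O(s)$. Therefore $\Ree h(1)=k/2$.

Put $G=1+\varepsilon u$ with $\varepsilon>0$ small. Then $|G(0)|<1$, because $\Ree u(0)<0$. We have $\Ree G=1$ on $\partial\Omega\setminus\{1\}$, and $G$ has a pole at $1$. Hence $\{z\in\Omega:|G(z)|\le L\}$ is compact for every $L<1$.

Suppose that $c\in\Omega$ is a zero of
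\[
 (zG)'=1+\frac{\varepsilon}{(1-z)^2}+\varepsilon\,(zh)'.
\]
Since $(zh)'$ is bounded on $\Omega$, we get $1/(1-c)=\pm i\varepsilon^{-1/2}(1+O(\varepsilon))$, and so $h(c)=h(1)+O(\sqrt\varepsilon)$. The implied constants are independent of $c$ and $\varepsilon$. Consequently
\[
 G(c)=1\pm i\sqrt\varepsilon+\varepsilon h(1)+O(\varepsilon^{3/2}),
 \qquad
 |G(c)|^2=1+(1+k)\varepsilon+O(\varepsilon^{3/2}).
\]
As $1+k>0$, for small $\varepsilon$ every such $c$ has $|G(c)|>1$. Any $L$ with $|G(0)|<L<1$ now gives a model.
\end{proof}

\section{From holomorphic models to polynomials}\label{sec:transfer}

Fix a model $(U,G,L)$, and let $K$ be the compact set of Definition~\ref{def:model}.

\subsection{Separating the sublevel set}

We apply Runge's theorem first to $G$ and then to a locally constant function.

\begin{lemma}[Separation]\label{lem:separation}
There are nonconstant polynomials $g$ and $q$, with $g(0)=G(0)$, such that
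\begin{enumerate}
\item $|q(0)|<1$, and $q'\ne0$ wherever $|q|=1$;
\item if $|g(c)|\le L$ and $|q(c)|\le1$, then $|q(c)|<1$ and $(zg)'(c)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a compact neighborhood $V\subset U$ of $K$ on which $(zG)'\ne0$. Then $|G|>L$ on $\partial V$. By (R1) there are polynomials converging to $G$ locally uniformly, and their derivatives converge to $G'$ in the same sense. Adding constants that tend to $0$, we may give them the value $G(0)$ at $0$. Some such polynomial $g$ therefore satisfies
\[
 g(0)=G(0),\qquad (zg)'\ne0\ \text{ on }V,\qquad |g|>L\ \text{ on }\partial V.
\]
It is nonconstant because $|g(0)|<L$. So $E=\{z\in\C:|g(z)|\le L\}$ is compact. By the maximum modulus principle, $\C\setminus E$ has no bounded component and is thus connected.

Since $E$ misses $\partial V$, the function equal to $0$ on $V$ and to $2$ off $V$ is holomorphic near $E$. By (R2) there is a polynomial $q$ with
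\[
 |q|<1\ \text{ on }E\cap V,\qquad |q|>1\ \text{ on }E\setminus V.
\]
Both sets are compact, so these inequalities survive small changes of $q$. If $q$ is constant, add a small nonzero multiple of $z$. Then multiply $q$ by a number close to $1$, so that none of its finitely many critical values has modulus $1$. Now (i) holds because $0\in E\cap V$, and (ii) holds because any $c$ as in (ii) lies in $E\cap V$.
\end{proof}

\subsection{Adding a high power}

We examine only those critical points at which the desired inequality fails. A limit of such points will contradict part (ii) of the lemma.

\begin{theorem}[Transfer]\label{thm:transfer}
Let $(U,G,L)$ be a model. In every sufficiently large degree $n$ there is a polynomial $p_n$ with
\[
 p_n(0)=0,\qquad p_n'(0)=1,\qquad \Smal(p_n,0)>L/|G(0)|.
\]
\end{theorem}

\begin{proof}
Take $g,q$ from Lemma~\ref{lem:separation}, let $m=\deg q$, and fix $j\in\{1,\dots,m\}$. Put
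\[
 P_N=z\bigl(g+z^jq^N\bigr).
\]
Then $P_N(0)=0$ and $P_N'(0)=G(0)$. For large $N$ the degree of $P_N$ is $1+j+mN$, and these numbers cover all large integers as $j$ and $N$ vary. So $P_N/G(0)$ will be the required polynomial once we show that, for large $N$, we have $|g+z^jq^N|>L$ at every critical point of $P_N$.

Suppose not. Then for infinitely many $N$ there is a point $c_N$ with
\begin{gather}
 \bigl|g(c_N)+c_N^{\,j}\,q(c_N)^N\bigr|\le L,\label{eq:bad}\\
 (zg)'(c_N)+c_N^{\,j}\,q(c_N)^{N-1}\bigl[(j+1)q(c_N)+Nc_Nq'(c_N)\bigr]=0.\label{eq:critical}
\end{gather}
Choose $R\ge1$ so that $|q|\ge1$ and $|q|^{1+\deg g}>L+|g|$ for $|z|\ge R$. For $N>\deg g$, inequality \eqref{eq:bad} forces $|c_N|<R$. Passing to a subsequence, we may assume that $c_N\to c\in\C$. There are three cases.

\smallskip\noindent
\emph{Case $|q(c)|>1$.} Here $c\ne0$ by (i), so $c_N^{\,j}q(c_N)^N\to\infty$. This contradicts \eqref{eq:bad}.

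\smallskip\noindent
\emph{Case $|q(c)|=1$.} Here $cq'(c)\ne0$ by (i), so the bracket in \eqref{eq:critical} tends to infinity. Since $(zg)'(c_N)$ is bounded, $c_N^{\,j}q(c_N)^{N-1}\to0$. Then \eqref{eq:bad} gives $|g(c)|\le L$, which contradicts (ii).

\smallskip\noindent
\emph{Case $|q(c)|<1$.} Here $Nq(c_N)^{N-1}\to0$. In the limit, \eqref{eq:bad} and \eqref{eq:critical} become $|g(c)|\le L$ and $(zg)'(c)=0$. This again contradicts (ii).
\end{proof}

\subsection{Completing the proofs}\label{subsec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $U$ and $G$ from Proposition~\ref{prop:half}, and let $L=1.016\,|G(0)|$. Since $209\cdot1.016^2<216$, we have $L<1$. Thus $(U,G,L)$ is a model, and Theorem~\ref{thm:transfer} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Theorem~\ref{thm:main} gives the conclusion with $\delta=0.016$. To obtain polynomials from the given domain instead, apply Theorem~\ref{thm:transfer} to the model of Proposition~\ref{prop:normal}, and take $\delta=L/|G(0)|-1>0$.
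\end{proof}

\noindent\emph{Other models.}
Let $F$ be holomorphic near the closure of a Jordan domain $\Omega\ni0$, with $F(0)=0$, $F'(0)=1$ and $F'\ne0$ on $\Omega$. If $|F(z)/z|>L>1$ on $\partial\Omega$, then $(\Omega,F/z,L)$ is a model, so $M_n>L$ for all large $n$. For levels above $1$, this is the reduction of Jatar and Ng \cite[Proposition~4.3]{JN} on which \cite{Goel} rests. Theorem~\ref{thm:transfer} can therefore replace the step that uses Hilbert's lemniscate theorem in Goel's proof that $M=4$.

\end{document}
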